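\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\SIZE}{\mathsf{SIZE}}
\newcommand{\agr}{\mathsf{agreement}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\T}{\mathsf T}

\title{Unconditional Quantum PAC Learning Advantage\\ from a Single Fourier Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oliveira recently separated quantum from classical polynomial-time PAC learning under the uniform distribution, with no assumption, at every constructive advantage between $n^{\omega(1)}\cdot2^{-n/2}$ and $n^{-\omega(1)}$. His proof builds a new quantum sampler over quadratic polynomials and amplifies it by majority voting.

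We give a short proof of the full theorem, including its version for polynomial-size concepts under subexponentially secure one-way functions. Our concepts are Boolean versions of the hidden linear structures of de Beaudrap, Cleve, and Watrous. The quantum learner needs one ordinary Fourier sample and one labelled example. The classical lower bound is a birthday argument together with Parseval's identity.

The proof also widens the gap. For every efficiently computable $d$ with $\omega(\log n)\le d\le n/2$, the quantum learner attains advantage $2^{-d}$, while polynomial-time classical learners with membership queries cannot attain advantage $2^{d-n/2}$.
\end{abstract}

\section{Introduction}

This paper concerns learning Boolean functions under the uniform distribution when the hypothesis only has to be slightly better than a random guess. Oliveira~\cite{Oli26} showed that in this \emph{large error regime}, quantum random examples give a super-polynomial advantage over classical membership queries, without any complexity assumption. Our aim is an elementary proof of this separation.

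\paragraph{Quantum Learning Background.}
A quantum learner for $f\colon\bits^n\to\bits$ is given \emph{quantum random examples}, which are copies of
\[
  |\mathrm{QEX}_f\rangle=2^{-n/2}\sum_{p\in\bits^n}|p\rangle|f(p)\rangle .
\]
A classical learner may instead ask for $f(p)$ at points of its choice, which also lets it simulate random examples. Both must output a deterministic classical circuit $h$. We write $\agr(f,h)\eqdef\Pr_p[f(p)=h(p)]$ for uniform $p$, and say that $h$ has \emph{advantage} $\gamma$ if this is at least $1/2+\gamma$.

\paragraph{Our Approach in a Nutshell.}
The concepts in~\cite{Oli26} are arbitrary functions of a known set of variables. This makes the classical lower bound easy, but it requires a quantum learner for all Boolean functions. Most of the work there goes into that learner: a $4$-wise independent family of quadratics, an isometry that produces interference, moment computations for the resulting distribution, and an analysis of majority amplification.

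The separation, however, leaves the choice of concept class to us. We take functions of $d$ \emph{secret} parities, chosen so that any one Fourier sample gives away the secret. A learner who knows the secret gains advantage $2^{-d}$ by remembering a single labelled example. A learner who does not know it has almost nothing to correlate with.

\subsection{Results}

\paragraph{The Concept Class.}
Let $2\le d\le n/2$ and $m\eqdef n-d$. Write inputs as $(x,y)\in\F_2^d\times\F_2^m$, and identify $\F_2^m$ with the field $\F_{2^m}$ by means of a basis. For a \emph{secret} $s\in\F_{2^m}$, let $A_s$ be the $d\times m$ matrix over $\F_2$ given by
\[
  A_sy\eqdef\text{the first $d$ bits of the field product $sy$}.
\]
Call $g\colon\F_2^d\to\bits$ \emph{folded} if $g(z+e_1)\ne g(z)$ for all $z$, where $e_1=(1,0,\dots,0)$. The class $\mathcal D_{n,d}$ consists of the functions
\[
  f_{s,g}(x,y)\eqdef g(x+A_sy),\qquad s\in\F_{2^m},\quad g\text{ folded}.
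\]

\paragraph{Quantum Upper Bound.}
Every function in this class is easy to learn quantumly with advantage $2^{-d}$.

\begin{theorem}[Quantum Learning Algorithm]\label{thm:quantum}
There is a quantum algorithm that, given $n$, $d$, and $t+1\ge2$ quantum random examples for any $f\in\mathcal D_{n,d}$, runs in time $t\cdot\poly(n)$ and outputs a deterministic classical circuit $h$ with
\[
  \Pr\left[\agr(f,h)=\frac12+2^{-d}\right]\ge1-2^{-t}.
\]
\end{theorem}

\paragraph{Classical Lower Bounds.}
Classical learners fail at an advantage that can be far smaller. The cryptographic assumption in Item~(ii) is the one made in~\cite{Oli26}, and we recall it in Section~\ref{sec:crypto}.

\begin{theorem}[Limitations of Classical Learners]\label{thm:classical}
For a randomized membership-query learner $\mathcal B$ with output $h$ on target $f$, let
\[
  \mathsf{succ}_{\mathcal B}(f)\eqdef\Pr_{\mathcal B}\left[\agr(f,h)\ge\frac12+2^{d-n/2}\right].
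\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mathcal B$ makes at most $q$ queries, then $\mathsf{succ}_{\mathcal B}(f)\le(q^2+1)\,2^{-d}$ for some $f\in\mathcal D_{n,d}$.
\item Suppose that subexponentially secure one-way functions exist, and that $d=d(n)=\omega(\log n)$ is computable in time $\poly(n)$. Then there are nonempty classes $\mathcal P_n\subseteq\mathcal D_{n,d}\cap\SIZE[\poly(n)]$ such that $\min_{f\in\mathcal P_n}\mathsf{succ}_{\mathcal B}(f)\le n^{-\omega(1)}$ for every polynomial-time $\mathcal B$.
\end{enumerate}
\end{theorem}

\paragraph{Quantum PAC Learning Advantage.}
Following~\cite[Section~5]{Oli26}, call $\lambda$ \emph{constructive} if one can compute from $1^n$, in polynomial time, an integer $\ell(n)\ge0$ such that $2^{-\ell(n)}\le\lambda(n)\le4\cdot2^{-\ell(n)}$ for all large $n$. Choosing $d$ in terms of $\ell$ gives the main theorem.

\begin{theorem}[Robust Quantum PAC Learning Advantage]\label{thm:main}
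For each constructive $\lambda$ with $n^{\omega(1)}\cdot2^{-n/2}\le\lambda(n)\le n^{-\omega(1)}$, there is a concept class $\mathfrak C=\{\mathcal C_n\}_{n\ge1}$ with two properties.
\begin{itemize}
\item Some polynomial-time quantum algorithm, given quantum random examples for any $f\in\mathcal C_n$ with $n$ large, outputs a deterministic classical circuit $h$ such that
\[
  \Pr\left[\agr(f,h)\ge\frac12+\lambda(n)\right]\ge1-2^{-n}.
\]
\item Given any constant $k\ge1$ and any randomized polynomial-time learner $\mathcal B$ with membership queries, for all large $n$ some $f\in\mathcal C_n$ satisfies
\[
  \Pr_{\mathcal B}\left[\agr(f,h)\ge\frac12+\frac{\lambda(n)}{n^k}\right]\le\frac1{n^k}.
\]
\end{itemize}
If subexponentially secure one-way functions exist, one can also require $\mathfrak C\subseteq\SIZE[\poly]$.
\end{theorem}

This is~\cite[Theorem~1.5]{Oli26} with two small improvements: one class works for all $k$, and the quantum learner fails with probability $2^{-n}$ rather than $1/n^k$. We neither use nor reprove Oliveira's results on learning arbitrary Boolean functions~\cite[Theorems~1.2 and~1.4]{Oli26}, which are of interest apart from this separation.

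\begin{remark}[The Size of the Gap]
For the classes in~\cite{Oli26}, a classical learner reaches advantage $\lambda(n)/\poly(n)$ with constant probability, by~\cite[Proposition~3.2]{Oli26} applied to the relevant variables. Theorems~\ref{thm:quantum} and~\ref{thm:classical} give an exponential gap. With $d=\lceil\log^2n\rceil$, for instance, the quantum advantage is about $n^{-\log n}$, and advantage about $n^{\log n}\cdot2^{-n/2}$ is classically out of reach. Neither end can be moved much. Advantage $\Omega(2^{-n/2})$ is attainable with constant probability without queries, and a robust separation at advantage $1/\poly(n)$ would imply $\mathsf{NP}\nsubseteq\mathsf{BPP}$~\cite[Proposition~3.2 and Remark~1.6]{Oli26}.
\end{remark}

\subsection{Techniques}

Both bounds come from one fact: \emph{concepts with different secrets have disjoint Fourier supports.}

\paragraph{One Sample Reveals the Secret.}
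By disjointness, a Fourier sample determines $s$. Knowing $s$, the learner can split the cube into $2^d$ equal cells on which $f$ is constant. A labelled example gives the value $b$ on one cell. The hypothesis answers $b$ on that cell and $1-b$ elsewhere, and its advantage is exactly $2^{-d}$ because $f$ is balanced. The sign of a Fourier coefficient, which is the obstacle that~\cite{Oli26} overcomes, is never needed.

\paragraph{One Hypothesis Serves Few Secrets.}
A hypothesis has total Fourier weight $1$. By disjointness, it can therefore have correlation $\gamma$ with concepts of at most $1/\gamma^2$ different secrets, out of $2^{n-d}$. Until two of its queries collide, a classical learner sees only fair coins, so its hypothesis is unlikely to suit the actual secret.

\subsection{Related Work}

Our construction comes from the \emph{hidden linear structure problem} of de Beaudrap, Cleve, and Watrous~\cite{BCW02}, a relative of Simon's problem~\cite{Sim97}. Their oracle computes $\pi(x+sy)$ over a finite field, for an unknown permutation $\pi$. They recover $s$ with one quantum query and prove a birthday lower bound classically, and we adapt both arguments. We replace $\pi$ by a balanced Boolean function, and we make $y$ longer than $x$ so that the number of secrets can be close to $2^n$. What we add is the link to weak learning in both directions: the one-cell hypothesis, and the passage from a weak hypothesis to a short list of secrets.

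Our concepts have Fourier dimension at most $d$. Gopalan et al.~\cite{GOSSW11} proved an $\Omega(2^{d/2})$ classical lower bound for \emph{testing} this property, and Chen~\cite{Che26} recently gave an exponentially more efficient quantum tester. Finding the relevant variables or parities by Fourier sampling, and then using labelled examples, is the scheme of~\cite{AS07,ACLPW21}. Counting by Parseval's identity is familiar from statistical query lower bounds~\cite{BFJKMR94}, and folding is borrowed from the PCP literature~\cite{BGS98}.

Servedio and Gortler~\cite{SG04} combined Simon's problem with pseudorandom functions to separate quantum from classical \emph{exact} learning. In our conditional result we enlarge the security parameter so that a distinguisher can afford a brute-force computation. This step follows~\cite{RR97,Oli26}.

\section{Preliminaries}

\subsection{Basic Notation and Fourier Sampling}

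For Boolean functions $f,g,h$ we write $F=(-1)^f$, $G=(-1)^g$, and $H=(-1)^h$. The Fourier coefficients of $F$ are $\widehat F(w)\eqdef\E_p[F(p)(-1)^{w\cdot p}]$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
  \sum_w\widehat F(w)^2=1,\qquad 2\cdot\agr(f,h)-1=\sum_w\widehat F(w)\widehat H(w).
\end{equation}
Applying a Hadamard gate to each qubit of $|\mathrm{QEX}_f\rangle$ produces
\[
  \frac1{\sqrt2}|0^n\rangle|0\rangle+\frac1{\sqrt2}\sum_w\widehat F(w)|w\rangle|1\rangle .
\]
If we now measure, the last qubit is $1$ with probability $1/2$, and in that case the first register holds a $w$ with $\widehat F(w)\ne0$. We call this $w$ a \emph{Fourier sample}~\cite{BV97,BJ98}.

A representation of $\F_{2^m}$ can be found deterministically in time $\poly(m)$~\cite{Sho90}, and we fix this one. Classical learners are clocked, with the constant $0$ as default output, so that their time and query bounds hold whatever answers they receive.

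\subsection{Cryptography}\label{sec:crypto}

Let $\varphi=\{\varphi_\kappa\}$ be computable in polynomial time, where $\varphi_\kappa$ takes $\kappa$ input bits. It is a \emph{subexponentially secure one-way function} if, for some $\varepsilon>0$, uniform randomized algorithms running in time $2^{\kappa^\varepsilon}$ invert $\varphi_\kappa$ on a random input only with probability $\kappa^{-\omega(1)}$.

We use the standard construction of pseudorandom functions from one-way functions, stated with the running time of its black-box security reduction. It is needed only for Theorem~\ref{thm:classical} Item~(ii).

\begin{theorem}[\cite{HILL99,GGM86}]\label{thm:prf}
For each polynomial-time computable $\varphi$ there is a family $R_\sigma\colon\bits^\kappa\to\bits$, with keys $\sigma$ of length $\poly(\kappa)$ and polynomial-time evaluation, for which the following holds. Suppose that a uniform randomized algorithm, making $\poly(\kappa)$ queries in time $T(\kappa)$, distinguishes a random $R_\sigma$ from a uniformly random function with advantage $1/\poly(\kappa)$ for infinitely many $\kappa$. Then a uniform randomized algorithm running in time $T(\kappa)\cdot\poly(\kappa)$ inverts $\varphi_\kappa$ with probability $1/\poly(\kappa)$ for infinitely many $\kappa$.
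\end{theorem}

\section{Quantum Learning Algorithm: Proof of Theorem~\ref{thm:quantum}}

\subsection{Disjoint Fourier Supports}

For each secret $s$, define
\[
  L_s\eqdef\bigl\{(u,A_s^\T u):u\in\F_2^d\setminus\{0\}\bigr\}.
\]

\begin{lemma}[Disjoint Supports]\label{lem:support}
The sets $L_s$ are pairwise disjoint. If $f=f_{s,g}$ with $g$ folded, then $\widehat F$ vanishes outside $L_s$.
\end{lemma}

\begin{proof}
If $s\ne s'$, then multiplication by $s-s'$ permutes the field, so $A_s-A_{s'}=A_{s-s'}$ is onto. Its transpose is therefore injective, that is, $A_s^\T u\ne A_{s'}^\T u$ for $u\ne0$. This gives disjointness. A folded $g$ is balanced, so $\widehat G(0)=0$ and
\[
  F(x,y)=G(x+A_sy)=\sum_{u\ne0}\widehat G(u)\,(-1)^{u\cdot x+(A_s^\T u)\cdot y}.\qedhere
\]
\end{proof}

\subsection{The Algorithm and Its Correctness}

On examples for $f=f_{s,g}$, the learner proceeds as follows.
\begin{enumerate}
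\item Use $t$ examples to try to obtain a Fourier sample $(u,v)$. If all attempts fail, output the constant $0$.
\item Find $s$ by solving $A_s^\T u=v$.
\item Measure the last example to obtain $(x^\ast,y^\ast)$ and $b=f(x^\ast,y^\ast)$. Put $z^\ast\eqdef x^\ast+A_sy^\ast$, and output a circuit for
\[
  h(x,y)\eqdef\begin{cases}b&\text{if }x+A_sy=z^\ast,\\ 1-b&\text{otherwise.}\end{cases}
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Step~1 fails with probability $2^{-t}$. Otherwise, by Lemma~\ref{lem:support}, the true secret is the unique solution in Step~2. The equations are $\F_2$-linear in the bits of $s$, so Gaussian elimination finds it. The total time is $t\cdot\poly(n)$.

Since $f$ is balanced, the constant $1-b$ has agreement exactly $1/2$ with $f$. The hypothesis differs from this constant precisely on the cell $\{(x,y):x+A_sy=z^\ast\}$, which has density $2^{-d}$. On that cell $f=g(z^\ast)=b=h$. Hence $\agr(f,h)=1/2+2^{-d}$.
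\end{proof}

\section{Limitations of Classical Learners: Proof of Theorem~\ref{thm:classical}}

\subsection{Unconditional Lower Bound: Proof of Item (i)}

Say that a secret $s$ is \emph{heavy} for a Boolean function $h$ if $\sum_{w\in L_s}\widehat H(w)^2\ge2^{2d-n}$.

\begin{lemma}[Heavy Secrets]\label{lem:heavy}
For every $h$, at most a $2^{-d}$ fraction of the secrets are heavy. If $g$ is folded and $\agr(f_{s,g},h)\ge1/2+2^{d-n/2}$, then $s$ is heavy for $h$.
\end{lemma}

\begin{proof}
The sets $L_s$ are disjoint and $\sum_w\widehat H(w)^2=1$, so at most $2^{n-2d}$ of the $2^{n-d}$ secrets are heavy. For the second claim, let $f=f_{s,g}$. By~\eqref{eq:parseval}, Lemma~\ref{lem:support}, and the Cauchy--Schwarz inequality,
\[
  2^{d-n/2}\le\sum_{w\in L_s}\widehat F(w)\widehat H(w)\le\Bigl(\sum_{w\in L_s}\widehat H(w)^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}[Birthday Bound]\label{lem:birthday}
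Let $s$ be a uniform secret and $g$ an independent uniform folded function. If $\mathcal B$ makes at most $q$ queries to $f_{s,g}$ and outputs $h$, then $\Pr[s\text{ is heavy for }h]\le(q^2+1)\,2^{-d}$.
\end{lemma}

\begin{proof}
Fix the coins of $\mathcal B$. Flipping the first bit of $x$ flips $f_{s,g}(x,y)$, so we may assume that the queries are distinct and that this bit is $0$ in all of them.

Consider an \emph{ideal run}, in which the $i$-th query $(x_i,y_i)$ is answered by a fresh uniform bit $r_i$. Its queries and its output $h^\ast$ are independent of $s$. By Lemma~\ref{lem:heavy}, $s$ is heavy for $h^\ast$ with probability at most $2^{-d}$.

Put $z_i\eqdef x_i+A_sy_i$, and say that queries $i\ne j$ \emph{collide} if $z_i-z_j\in\{0,e_1\}$. If $y_i=y_j$, they cannot collide, by our assumption on the queries. If $y_i\ne y_j$, then $s(y_i-y_j)$ is uniform in the field, so $z_i-z_j$ is uniform in $\F_2^d$. Hence the ideal run has a collision with probability at most $\binom q2 2^{1-d}\le q^22^{-d}$.

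A uniform folded $g$ is given by one independent fair bit for each pair $\{z,z+e_1\}$. In the real run we may therefore sample $g$ lazily: when the $i$-th query reaches a new pair, at the point $z$, set $g(z)=r_i$ and $g(z+e_1)=1-r_i$. If the ideal run has no collision, then by induction on $i$ the two runs have the same queries and answers, and so $h=h^\ast$. Adding the two probabilities gives the lemma.
\end{proof}

The two lemmas give $\E_{s,g}[\mathsf{succ}_{\mathcal B}(f_{s,g})]\le(q^2+1)\,2^{-d}$. Some target is at most the average, which proves Item~(i).

\subsection{Conditional Lower Bound for Polynomial Size Concepts: Proof of Item (ii)}

Let $\varphi$ be one-way with security exponent $\varepsilon$, and take the family $R_\sigma$ from Theorem~\ref{thm:prf}. Fix an integer $c>1/\varepsilon$ and put $\kappa\eqdef n^c$. Each $R\colon\bits^\kappa\to\bits$ defines a folded function
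\[
  g_R(a,z')\eqdef a\oplus R(z'\,0^{\kappa-d+1}),\qquad(a,z')\in\F_2\times\F_2^{d-1},
\]
which is uniformly distributed when $R$ is. Let $\mathcal P_n$ consist of the functions $f_{s,g_R}$ with $R=R_\sigma$, over all $s$ and $\sigma$. Hardwiring $s$ and $\sigma$ gives circuits of size $\poly(n)$.

Suppose that a polynomial-time $\mathcal B$ has $\min_{f\in\mathcal P_n}\mathsf{succ}_{\mathcal B}(f)\ge1/\poly(n)$ for infinitely many $n$. We build a distinguisher with oracle $R$. It rejects unless $\kappa$ has the form $n^c$. Otherwise it picks a uniform $s$, runs $\mathcal B$ on $f_{s,g_R}$, computes the Fourier coefficients of the output $h$ by brute force, and accepts if $s$ is heavy for $h$. It makes $\poly(n)$ queries and runs in time $2^{O(n)}$.

For uniform $R$, it accepts with probability at most $\poly(n)\cdot2^{-d}=n^{-\omega(1)}$, by Lemma~\ref{lem:birthday}. For $R=R_\sigma$, it accepts whenever $\mathcal B$ succeeds, by Lemma~\ref{lem:heavy}. Its distinguishing advantage is thus $1/\poly(\kappa)$ infinitely often. Theorem~\ref{thm:prf} now gives an inverter for $\varphi$ that succeeds with probability $1/\poly(\kappa)$ infinitely often, and that runs in time $2^{O(\kappa^{1/c})}\le2^{\kappa^\varepsilon}$ for large $\kappa$. This contradiction proves Item~(ii).

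\section{Quantum PAC Learning Advantage: Proof of Theorem~\ref{thm:main}}

Let $\ell=\ell(n)$ be given by constructivity. The two bounds on $\lambda$ say that $\ell=\omega(\log n)$ and $n/2-\ell=\omega(\log n)$. Set
\[
  d\eqdef\min\left\{\ell-2,\ \left\lfloor\frac{n/2-\ell}{2}\right\rfloor\right\}.
\]
Then $d$ is computable in polynomial time, $d=\omega(\log n)$, and $d\le n/4$. For every constant $k$ and all large $n$,
\begin{equation}\label{eq:params}
  2^{-d}\ge4\cdot2^{-\ell}\ge\lambda(n)
  \qquad\text{and}\qquad
  2^{d-n/2}\le2^{-\ell-d}\le\frac{\lambda(n)}{n^k}.
\end{equation}
Take $\mathcal C_n\eqdef\mathcal D_{n,d}$ for the unconditional statement, and $\mathcal C_n\eqdef\mathcal P_n$ for the conditional one. At the finitely many lengths where $d<2$, let $\mathcal C_n$ contain only the zero function.

In both cases $\mathcal C_n\subseteq\mathcal D_{n,d}$ for large $n$. By the first half of~\eqref{eq:params}, Theorem~\ref{thm:quantum} with $t=n$ supplies the quantum learner. For any polynomial-time $\mathcal B$, the corresponding item of Theorem~\ref{thm:classical} supplies a target in $\mathcal C_n$ on which $\mathcal B$ reaches advantage $2^{d-n/2}$ with probability $n^{-\omega(1)}$. By the second half of~\eqref{eq:params}, for all large $n$ it reaches advantage $\lambda(n)/n^k$ on this target with probability at most $1/n^k$. \qed

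\end{document}
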